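\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}{\langle g\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

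\title[Order 11 automorphisms in arbitrary characteristic]{K3 surfaces with order 11 automorphisms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every algebraically closed field, we classify the K3 surfaces with an automorphism of order 11, together with the maximal finite groups containing it. We give equations for all of them and decide when two are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to classify the pairs $(X,G)$ in which $X$ is a K3 surface and $G$ is a maximal finite subgroup of $\Aut(X)$ of order divisible by $11$. Over $\mathbb C$ this is the subject of the main theorem of Oguiso and Zhang \cite{OZ}. We treat all characteristics, including $2$, $3$ and $11$, and obtain a list without repetitions.

We work over an algebraically closed field $k$ of characteristic $p\ge0$. Let $g$ be an automorphism of order $11$ of a K3 surface $X$, and put
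$$M=\Pic(X)^g .$$
For $G\subseteq\Aut(X)$, we write $G_N$ for the symplectic subgroup, that is, the kernel of the action on $H^0(X,\Omega^2_X)$. The hyperbolic plane is denoted by $U$, root lattices are negative definite, and $L_2(11)=\operatorname{PSL}_2(\F_{11})$. If $p\ne11$, we fix a primitive $11$th root of unity $\zeta\in k$.

There are two families in each characteristic. In the examples, an affine equation stands for the smooth projective minimal model of the surface it defines.

\begin{example}\label{Ex1} ($p\ne11$; cf.\ \cite{Ko1}, \cite{OZ}, \cite{Sc})
Let $E$ be a smooth or nodal Weierstrass cubic with coefficients $a_i\in k$. Define
$$X_E:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6+t^{11},\qquad g(x,y,t)=(x,y,\zeta t).$$
The Weierstrass model over $\PP^1_t$ is smooth, apart from one point of type $A_{10}$ when $E$ is nodal. Hence $X_E$ is a K3 surface. The pair $(X_E,g)$ depends only on the isomorphism class of $E$.
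\end{example}

\begin{example}\label{Ex2} ($p\ne11$)
Let $q\in k\setminus\{0,1\}$. Writing $z=y-x^2$, put
\begin{align*}
\Phi_q(x,y)={}&(1-q)(z^2-2x^3z+x^4y)+(2q^2+q-2)xz^2\\
&+(1-q-2q^2)x^2yz-q(q^2-q+1)yz^2+qxy^3 ,
\end{align*}
and define
$$X'_q:\quad t^{11}=\Phi_q(x,y),\qquad g(x,y,t)=(x,y,\zeta t).$$
This is a K3 surface by Lemma \ref{construct}.
\end{example}

\begin{example}\label{Ex3} ($p=11$; \cite{DK})
For $a\in k$ we have the K3 surface
$$V_a:\quad y^2=x^3+ax+t^{11}-t,\qquad g(x,y,t)=(x,y,t+1).$$
All fibers over $\PP^1_t$ are irreducible, and the fiber at $t=\infty$ is cuspidal.
\end{example}

\begin{example}\label{Ex4} ($p=11$)
For $\gamma\in k$ define
$$V'_\gamma:\quad t^{11}-t=\tfrac12xy(3x^3-y^2)-\gamma(y^2-x^3),\qquad g(x,y,t)=(x,y,t+1).$$
This is a K3 surface by Proposition \ref{wildexist}.
\end{example}

\begin{theorem}[Main Theorem]\label{main}
Let $g$ be an automorphism of order $11$ of a K3 surface $X$ over $k$.
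\begin{itemize}
\item[(1)] The pair $(X,\gen)$ is isomorphic to one in the table below, and $M$ is as indicated. Two pairs in the table are isomorphic if and only if they lie in the same row and have the same invariant.
\item[(2)] Outside row {\rm(b)}, there is exactly one maximal finite subgroup $G\subseteq\Aut(X)$ containing $g$. It is given in the last column.
\item[(3)] In row {\rm(b)}, every maximal finite subgroup containing $g$ is cyclic of order $22$. These groups form three conjugacy classes if $p\ne2$, and two if $p=2$.
\end{itemize}
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|c|ll}
 & p & X & \text{invariant} & M & G & \\ \hline
{\rm(a)} & \ne11 & X_E,\ E\text{ smooth} & j(E) & U & \Aut(E,0)\times\Z/11 & \\ \hline
{\rm(b)} & \ne11 & X_E,\ E\text{ nodal} & \text{none} & U\oplus A_{10} & \Z/22 & \\ \hline
{\rm(c)} & \ne11 & X'_q & q & U(11) & \Z/11 & \\ \hline
{\rm(d)} & 11 & V_a & a^{15} & U & \Z/11\rtimes\Z/4 & a\ne0\\
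 & & & & & \GU_2(11)/\{\pm1\} & a=0\\ \hline
{\rm(e)} & 11 & V'_\gamma & \gamma^2 & U(11) & L_2(11) & \gamma^2\ne0,-1,-2\\
 & & & & & \PGL_2(\F_{11}) & \gamma=0\\
 & & & & & M_{22} & \gamma^2=-1\\
 & & & & & M_{11} & \gamma^2=-2
\end{array}
$$
\end{theorem}

Since $\gen$ is a Sylow subgroup of $G$ in every case, this also classifies the pairs $(X,G)$.

\begin{corollary}\label{cor}
{\rm(1)} Let $p\ne11$, and let $G$ be a maximal finite group containing $g$. Then $G_N=\{1\}$, with the following exceptions. If $p=3$ and $X=X_E$ with $j(E)=0$, then $G_N\simeq\Z/3$. If $p=2$ and $X=X_E$, then $G_N$ is the quaternion group of order $8$ when $j(E)=0$, and is $\Z/2$ otherwise.

{\rm(2)} Let $p=11$. For every $a\ne0$, the surface $V_a$ has Picard number $2$ and $\Aut(V_a)\simeq\Z/11\rtimes\Z/4$. Every other K3 surface with an automorphism of order $11$ has Picard number $22$.
\end{corollary}

\begin{remark}
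(1) Over $\mathbb C$, the three lattices $M$, the abstract groups $G$ and the surfaces $X_E$ were determined in \cite{OZ}; see also \cite{AST}. We take these results as our starting point. There the case $M\simeq U(11)$ is described through torsors under rational elliptic surfaces. Row (c) replaces that description by an equation and an exact parameter. In row (b), the uniqueness stated in \cite{OZ} holds for $(X,\gen)$ but not for $(X,G)$. This is visible in the classification of complex automorphisms of order $22$ in \cite{ACV} and \cite{BH}. We use the computer-aided count of \cite{BH} only for the upper bound on the number of classes in (3).

(2) For $p\ne0,11$, Sch\"utt \cite{Sc} showed that the surface in row (b) exists in every characteristic. Keum \cite{Ke} determined the possible finite orders of automorphisms for $p\ge5$. Jang \cite{Ja} lifted tame non-symplectic automorphisms in odd characteristic and deduced uniqueness for several large orders. We use his lifting idea. For $p=2,3$ the group $G$ may be wild, and need not lift.

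(3) For $p=11$, Dolgachev and Keum \cite{DK} showed that $X$ is a torsor under some $V_a$, listed the possible abstract groups $G_N$, and constructed the groups in row (d). Kond\=o \cite{Ko2} proved by lattice theory that $M_{11}$ and $M_{22}$ occur; see \cite{OS} for all symplectic groups in this characteristic. Row (e) determines which torsors exist. They all lie over $V_0$. It also shows that each of the two Mathieu groups occurs for exactly one pair $(X,G)$, and gives an equation for it. The Picard number of $V_a$ was left open in \cite{DK}. Sch\"utt \cite{Sc} proved by counting points that it is $2$ for finitely many values of $a$, and hence for generic $a$. Corollary \ref{cor}(2) covers all $a$.
\end{remark}

\section{Proof of the main Theorem for $p\ne11$}

In both this section and the next we use \cite[Theorem 1.1]{DK}: \emph{a finite symplectic group of order divisible by $11$ exists only if $p=11$, and it is one of}
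\begin{equation}\label{list}
\Z/11,\quad \Z/11\rtimes\Z/5,\quad L_2(11),\quad M_{11},\quad M_{22}.
\end{equation}
In this section $p\ne11$, so $g$ is non-symplectic. As the action on $2$-forms is a character, any automorphism normalizing $\gen$ commutes with $g$. We write $\Cent(X)$ for the centralizer of $g$ in $\Aut(X)$. Results over $\mathbb C$ are applied to all algebraically closed fields of characteristic $0$ by the Lefschetz principle.

\begin{lemma}\label{lift}
{\rm(1)} The lattice $M$ is $U$, $U\oplus A_{10}$ or $U(11)$, and it spans $H^2(X,\Q_\ell)^g$ for $\ell\ne p$. In the first two cases $(X,\gen)\simeq(X_E,\gen)$ for some $E$. In the third case $X^g$ consists of two points, of types $\frac1{11}(2,10)$ and $\frac1{11}(5,7)$.

{\rm(2)} If $p>0$ and $\rank M=12$, then $(X,g)$ has a lift to characteristic $0$, with geometric generic fiber $\widetilde X$, such that the specialization homomorphism $\Cent(\widetilde X)\to\Cent(X)$ has a section.
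\end{lemma}

\begin{proof}
For $p=0$, (1) is \cite[Theorem 1.5 and Lemma 2.7]{OZ}. Let $p>0$ and let $W$ be the ring of Witt vectors of $k$. We lift as in \cite{Ja}, by an argument which also works for $p=2$.

The automorphism $g$ acts on the universal deformation space $\operatorname{Spf}W[[t_1,\dots,t_{20}]]$. Since $11\in W^\times$, its fixed locus is formally smooth over $W$, with relative tangent space $H^1(X,T_X)^g$. A $W$-point of this locus gives a formal lift $(\mathcal X,g)$. Extensions of a line bundle are unique because $H^1(\OO_X)=0$. So the successive obstructions to extending a class of $M$ lie in $H^2(\OO_X)^g=0$. As $M$ contains an ample class, $\mathcal X$ is projective. Moreover $\Pic(\widetilde X)^g=M$, and the fixed scheme $\mathcal X^g$ is smooth over $W$. This gives all of (1) except the identification with $X_E$.

We recall the specialization principle of Matsusaka and Mumford \cite{MM}. Let $R$ be a discrete valuation ring finite over $W$, and let $\mathcal Y$ be an integral flat $R$-scheme of finite type whose special fiber is integral and not ruled. Then a birational map between the generic fibers of $\mathcal Y$ and $\mathcal X_R$ induces one between the special fibers. Indeed, a divisor which is exceptional over the regular scheme $\mathcal X_R$ is ruled. Taking $\mathcal Y=\mathcal X_R$ defines the specialization homomorphism.

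Suppose $\widetilde X\simeq X_{\widetilde E}$. By semistable reduction, $\widetilde E$ has a Weierstrass equation over some $R$ whose reduction $E$ is smooth or nodal. We apply the principle to the equation of Example \ref{Ex1} over $R$ and get $(X,\gen)\simeq(X_E,\gen)$.

If $\rank M=12$, each eigenvalue $\ne1$ of $g$ on $H^2(\widetilde X)$ is simple. Hence $H^1(\widetilde X,T_{\widetilde X})^g=0$, and by base change $H^1(X,T_X)^g=0$. The fixed locus of $g$ in the deformation space is then $\operatorname{Spf}W$. It is preserved by $\Cent(X)$, so this whole group lifts to $\mathcal X$. This proves (2).
\end{proof}

\begin{proposition}\label{central}
Every finite group $G\subseteq\Aut(X)$ containing $g$ lies in $\Cent(X)$.
\end{proposition}

\begin{proof}
We have $11\nmid|G_N|$, and $G/G_N$ is cyclic. It suffices to show that $g$ centralizes $G_N$, for then $\gen$ is characteristic in the normal subgroup $G_N\times\gen$.

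Suppose not. For each prime $r$, some Sylow $r$-subgroup of $G_N$ is normalized by $g$. So for some $r$ we can choose a $g$-stable $r$-subgroup $P$ which is minimal among those not centralized by $g$. By \cite[Theorem 5.3.7]{Go}, the commutator subgroup $P'$ is central in $P$ and centralized by $g$, and $P/P'$ is a non-trivial irreducible $\F_r\gen$-module.

The representation of $G$ on $H=H^2(X,\overline{\Q}_\ell)$ is faithful and has integral character \cite[Theorem 1.4 and Proposition 2.1]{Ke}. It fixes an ample class $h$, so its non-trivial part has dimension at most $21$. Thus $r\le19$. The dimension $d$ of $P/P'$ is the order of $r$ modulo $11$, hence is $5$ or $10$.

If $P'\ne1$, some irreducible constituent of $H$ has a non-trivial central character $\lambda$ on $P'$. The alternating form $\lambda([\ ,\ ])$ on $P/P'$ is non-zero and $g$-invariant, hence non-degenerate. Then $d=10$ and the constituent has dimension $r^5>21$, which is impossible.

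So $P$ is elementary abelian. The group $\gen\times\F_r^\times$ permutes freely the non-trivial characters of $P$ occurring in $H$. Therefore $r=2$, $d=10$, and these characters form a single orbit $\chi_0,\dots,\chi_{10}$, each with multiplicity one. They generate the dual of $P$ and their product is trivial. Hence for $i\ne j$ there is $\tau_{ij}\in P$ on which exactly $\chi_i$ and $\chi_j$ take the value $-1$.

The projector $1-|P|^{-1}\sum_{\tau\in P}\tau$ commutes with $g$ and has rank one on $H^g$. By Lemma \ref{lift} it maps $M_\Q$ onto a line $\Q v$, with $v\in M$ primitive. Write $v=\sum v_i$, where $v_i\in\Pic(X)_\Q$ belongs to $\chi_i$. The $v_i$ are orthogonal to each other and to $h$, and $v_i^2=v^2/11<0$. Since $11$ kills $M^*/M$, we have $v\cdot M=m\Z$ with $m=1$ or $11$. Choose $\xi\in M$ with $\xi\cdot v=m$. Then
$$\delta=\xi-\tau_{ij}\xi=\frac{2m}{v^2}(v_i+v_j)\in\Pic(X),\qquad \delta^2=\frac{8m^2}{11v^2}.$$
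No class of square $-2$ is orthogonal to $h$, so $\delta^2\le-4$. This forces $m=11$. Then $22\mid v^2$, and so $v^2=-22$. Now all $v_i+v_j$ lie in $\Pic(X)$, and hence so does
$$v_0=v-(v_1+v_2)-\dots-(v_9+v_{10}).$$
But $v_0^2=-2$ and $v_0\cdot h=0$, a contradiction.
\end{proof}

\begin{proposition}\label{smooth}
If $E$ is smooth, then $(X_E,\gen)$ determines $j(E)$, and we have $M\simeq U$ and $\Cent(X_E)\simeq\Aut(E,0)\times\Z/11$. If $E$ is nodal, then $M\simeq U\oplus A_{10}$.
\end{proposition}

\begin{proof}
The fiber and the zero section span a copy of $U$ in $M$. The quotient fibration over the $t^{11}$-line is rational with a fiber of type $II^*$, so it has no non-zero section. Hence $M_\Q$ is spanned by $U$ and by fiber components. If $E$ is smooth, all fibers are irreducible. If $E$ is nodal, there is one reducible fiber, of type $I_{11}$, and its components are $g$-stable. With Lemma \ref{lift}, this determines $M$.

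Let $E$ be smooth. It is the only curve of genus one in $X^g$. An element of $\Cent(X_E)$ preserves $M$, hence the fibration and the zero section, and it fixes $t=0$ and $t=\infty$. So it has the form
$$(x,y,t)\mapsto(\mu^2x+r_4(t),\ \mu^3y+r_2(t)x+r_6(t),\ \lambda t),\qquad\deg r_i\le i .$$
It commutes with $g$ only if the $r_i$ are constant. Thus it is given by an automorphism of $(E,0)$ and a solution of $\lambda^{11}=\mu^6$, and all such data occur. The resulting central extension of $\Aut(E,0)$ by $\gen$ splits, because $|\Aut(E,0)|$ divides $24$.
\end{proof}

\begin{proposition}\label{nodal}
Part {\rm(3)} of Theorem $\ref{main}$ holds.
\end{proposition}

\begin{proof}
Consider the following Weierstrass equations, where $g$ acts diagonally with the given weights.
$$
\begin{array}{l|c|c|c}
 & \text{weights of }(x,y,t) & \text{fibers at }0,\infty & \rank\Pic^{\iota}\\ \hline
y^2+xy=x^3+t^{11} & (0,0,1) & I_{11},\ II & 7\\
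y^2+ty=x^3+t^5x & (2,3,3) & IV,\ III^* & 10\\
y^2=x^3+tx+t^7 & (2,3,4) & III,\ II^* & 11
\end{array}
$$
Their discriminants are $-t^{11}(1+432t^{11})$, $-t^4(27+64t^{11})$ and $-16t^3(4+27t^{11})$. Leave aside for a moment the third equation when $p=2$. Tate's algorithm then gives elliptic K3 surfaces with the fibers shown, all other fibers being irreducible. In each case $\rank M>2$, so $(X,\gen)$ is the pair of row (b). The inversion $\iota$ commutes with $g$ and acts by $-1$ on the Mordell--Weil group and on the component groups. This gives the last column. So we have three non-conjugate involutions in $\Cent(X)$ if $p\ne2$, and two if $p=2$.

Let $p=0$. A finite group $G\ni g$ has $G_N=\{1\}$ by \cite[Theorem 1.5(1)]{OZ}. The transcendental lattice has rank $10$, so $|G|$ is $11$ or $22$. By \cite[Corollary 1.3]{BH} there are exactly four deformation classes of purely non-symplectic automorphisms of order $22$. At least one of them has $M\simeq U$, and those with $\rank M=12$ are rigid. Hence there are exactly three classes of involutions in $\Cent(X)$.

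Let $p>0$. By Proposition \ref{central} and Lemma \ref{lift}(2), a finite group containing $g$ embeds in $\Cent(\widetilde X)$, so its order is $11$ or $22$. If the lifts of two involutions are conjugate, specialization shows that the involutions themselves are conjugate. So there are at most three classes.

If $p=2$, the third equation defines a quasi-elliptic surface with discriminant $t+t^{12}$. It has twelve fibers of type $III$ and one of type $II^*$, and it is a K3 surface. By the specialization principle, the involution $y\mapsto-y$ of $\widetilde X$ specializes to the identity. It is therefore not conjugate to the lift of an involution of $X$, and only two classes remain.
\end{proof}

We turn to the case $M\simeq U(11)$. Give $x$ and $y$ the degrees $2$ and $3$, and let $\Sigma$ be the minimal resolution of $\PP(1,2,3)\supset\A^2_{x,y}$. The complement of $\A^2$ in $\Sigma$ is a chain of curves $B_3,L,B_2,B_4$ with $L^2=-1$ and $B_i^2=-2$. We have
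$$\dv(dx\wedge dy)=-6\Lambda,\qquad\Lambda=L+\tfrac12B_3+\tfrac23B_2+\tfrac13B_4 ,$$
where $\Lambda$ is the pull-back of $\OO(1)$.

For $q\in k$ put $\eta=y-x^2-x^3-(1+q)x^4$. Let $T_q\to\Sigma$ be obtained by blowing up five times the point $x=0$ of the strict transform of the curve $\eta=0$. The exceptional curves form a chain $C_1,\dots,C_5$, with $C_5^2=-1$ and $C_i^2=-2$ otherwise. Put $C=\sum iC_i$, so that $-K_{T_q}=6\Lambda-C$.

The order $\nu$ along $C_5$ is the monomial valuation with $\nu(x)=1$ and $\nu(\eta)=5$. A polynomial with $\nu\ge5n$ lies in $(x^5,\eta)^n$ and vanishes along $nC$. If $\Gamma_h\subset T_q$ is the strict transform of an irreducible affine curve $h=0$, then
\begin{equation}\label{degree}
C\cdot\Gamma_h=\nu(h),\qquad -K_{T_q}\cdot\Gamma_h=\deg h-\nu(h).
\end{equation}
Put $\theta=\eta-(1+q)^2x^5$. Direct substitution gives the following, where dots denote monomials in $x,\eta$ of higher valuation than those displayed:
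\begin{equation}\label{expand}
\begin{aligned}
y-x^2-xy&=qx^4+\cdots,\\
h_1:=y^2-xy+x^3&=(1-q)x^5+\cdots,\\
h_2:=y-x^2-xy-qy^2&=\eta-(1+3q)x^5+\cdots,\\
\Phi_q&=(1-q)\theta^2+q(2q-1)\theta x^5-q^4x^{10}+\cdots .
\end{aligned}
\end{equation}
We refer to $B_2,B_3,B_4,C_1,\dots,C_4$ as the seven roots.

\begin{lemma}\label{construct}
Let $q\ne0,1$. Up to a scalar, $\Phi_q$ is the only non-zero polynomial with $\deg\le11$ and $\nu\ge10$. The surface $X'_q$ is a K3 surface with $M\simeq U(11)$.
\end{lemma}

\begin{proof}
Every non-zero linear combination $h$ of $h_1$ and $h_2$ has $\deg h=6$ and $\nu(h)=5$. It is also irreducible. Indeed, up to a scalar it is either a polynomial of Weierstrass shape containing both $y^2$ and $x^3$, or the smooth conic $h_2$, or
$$qh_1+h_2=y\bigl(1-(1+q)x\bigr)-x^2(1-qx).$$
So we get an anticanonical pencil on $T_q$, each member of which consists of some roots and one curve $\Gamma_h$ with $-K\cdot\Gamma_h=1$. Consequently $-K\cdot\Gamma>0$ for every curve $\Gamma$ other than the seven roots.

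Let $\Phi\ne0$ have $\deg\Phi\le11$ and $\nu(\Phi)\ge10$, as $\Phi_q$ does. The divisor
$$B=\dv(\Phi)+11L+5B_3+7B_2+3B_4-2C$$
is effective, and
$$B^2=K\cdot B=-1,\qquad B\cdot C_5=2,\qquad B\cdot B_3=B\cdot B_4=1 .$$
It is orthogonal to the other five roots. As $-K\cdot B=1$, we have $B=\Gamma+\Delta$ with $\Gamma$ irreducible and $\Delta\ge0$ supported on the roots. By adjunction,
$$-1\le\Gamma^2=-1-2B\cdot\Delta+\Delta^2,$$
so $\Delta=0$. Thus $B$ is a $(-1)$-curve, which proves the first assertion.

The divisor of $(dx\wedge dy)^{\otimes11}/\Phi_q^6$ on $T_q$ is the negative of
\begin{equation}\label{boundary}
C_1+2C_2+3C_3+4C_4+5C_5+6B+3B_3+4B_4+2B_2 .
\end{equation}
Let $S\to T_q$ be the blow-up of the two, possibly infinitely near, points of $C_5\cap B$. Since $5+6=11$, the same formula holds on $S$ with strict transforms. There $(C_1,\dots,C_5)$ and $(B_2,B_4,B,B_3)$ are disjoint chains of types $[2,2,2,2,3]$ and $[2,2,3,2]$. They contract to two non-Gorenstein cyclic quotient singularities of order $11$ on a surface $Z$ with $11K_Z\sim0$; see \cite[Section 2]{LN} for positive characteristic.

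The canonical cover of $Z$ is therefore smooth, with trivial canonical bundle. It is $X'_q$, and $g$ has exactly two fixed points on it. By the Lefschetz formula its Euler number is $\equiv2\pmod{11}$. A surface with trivial canonical bundle has Euler number $0$, $12$ or $24$, the last value characterizing K3 surfaces \cite{BM}. So $X'_q$ is a K3 surface. On each $X_E$, the fixed locus of $g$ contains the curve $E$ or the eleven nodes of the fiber $I_{11}$. Hence $M\simeq U(11)$ by Lemma \ref{lift}.
\end{proof}

\begin{proposition}\label{converse}
If $M\simeq U(11)$, then $(X,\gen)\simeq(X'_q,\gen)$ for a unique $q\ne0,1$, and $\Cent(X)=\gen$.
\end{proposition}

\begin{proof}
We reverse the construction in a canonical way. Let $S$ be the minimal resolution of $Z=X/\gen$. By Lemma \ref{lift} it has two exceptional chains of the above types, which we label as before. Then $-11K_S$ is numerically equivalent to \eqref{boundary}. So $K_S^2=-1$ and all plurigenera vanish. As $H^1(\OO_S)=0$, the surface $S$ is rational, of Picard number $11$.

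The nine exceptional curves span a lattice of discriminant $\pm11^2$. It contains $11K_S$ but not $K_S$, so its saturation in $\Pic(S)$ is unimodular. Hence its orthogonal complement $\Pic(Z)$ is unimodular of rank $2$. Pull-back to $X$ multiplies the form by $11$, so it maps $\Pic(Z)$ onto $M$. Thus $\Pic(Z)=\Z e\oplus\Z f$, with $e^2=f^2=0$ and $e\cdot f=1$, where $e$ and $f$ lie in the closure of the positive cone. By unimodularity, every curve on $Z$ is numerically an integral combination of $e$ and $f$.

Suppose that $R\subset Z$ is a curve with $R^2<0$. Its preimage is an orbit of $(-2)$-curves. The orbit has eleven members $R_i=g^iR_0$, since $U(11)$ does not represent $-2$. We have $R_0\cdot R_i=R_0\cdot R_{-i}$ and $R_0\cdot\sum R_i<0$, so the $R_i$ are disjoint. Hence $R$ is a $(-2)$-curve in the smooth locus of $Z$, and we may assume that its class is $f-e$. It follows that $e$ is always nef, and that $f$ is nef unless such an $R$ exists.

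By Riemann--Roch there is a divisor $D\in|K_S+e|$. Its image on $Z$ is numerically $e$. Every component of that image is orthogonal to $e$, hence is a positive integral multiple of $e$. So $D=\Gamma+\Delta$ with $\Gamma$ irreducible and $\Delta\ge0$ exceptional over $Z$. Now
$$-2\le\Gamma^2+K_S\cdot\Gamma=-2-3K_S\cdot\Delta+\Delta^2$$
gives $\Delta=0$. Thus $D$ is a $(-1)$-curve, meeting $C_5$ and $B$ once each and missing the other seven exceptional curves. In the same way $|K_S+f|$ consists of a second such curve $D'$, disjoint from $D$, unless $R$ exists. In that case it contains $D+R$, and $D\cdot R=1$.

Let $S\to T$ contract $D$ and $D'$, or $D$ and then $R$. On $T$ the curves $C_5$ and $B$ are $(-1)$-curves with $C_5\cdot B=2$, and $S$ is recovered by blowing up their intersection points. We have $K_T^2=1$, and \eqref{boundary} shows that $-K_T$ is nef. The nine curves span $\Pic(T)_\Q$, because the projections of $C_5$ and $B$ orthogonal to the other seven have the non-degenerate Gram matrix $\left(\begin{smallmatrix}-1/5&2\\2&1/6\end{smallmatrix}\right)$. So any further curve $\Gamma$ meets one of them, and
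\begin{equation}\label{positive}
-K_T\cdot\Gamma>0 .
\end{equation}

Now contract $C_5,C_4,\dots,C_1$. The result is a weak del Pezzo surface of degree $6$ with root system $A_1+A_2$. Such a surface is the blow-up of $\PP^2$ in three collinear infinitely near points, so it is $\Sigma$. The image of the $C_i$ lies on no $B_i$, and by \eqref{positive} it does not lie on $L$. We take it as the origin of $\A^2$. The five blow-ups follow a smooth branch, and \eqref{degree} holds for any such branch. By \eqref{positive} we have $\nu(h)<\deg h$ for every non-constant polynomial $h$.

Taking $h=x$, we see that the branch has the form $y=c_1x+c_2x^2+\cdots$. The coordinate changes of $\PP(1,2,3)$ fixing the origin are $(x,y)\mapsto(\alpha x,\beta y+\lambda x)$, so we may assume $c_1=0$. Taking $h=y$ and $h=y-c_2x^2$ gives $c_2c_3\ne0$. Hence there is a \emph{unique} choice of coordinates with $(c_1,c_2,c_3)=(0,1,1)$. Put $q=c_4-1$, so that $T=T_q$. The first two lines of \eqref{expand} give $q\ne0,1$.

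By \eqref{degree}, the curve $B$ is defined by a polynomial with $\nu=10$ and degree $11$, hence by $\Phi_q$. As $X$ is the canonical cover of $Z$, we obtain $X=X'_q$. The functions $x,y$ and the number $q$ were attached canonically to $Z$. Therefore $q$ is an invariant and $\Aut(Z)$ is trivial, that is, $\Cent(X)=\gen$.
\end{proof}

This proves Theorem \ref{main} for $p\ne11$.

\begin{remark}
By the last line of \eqref{expand}, the curves $B$ and $C_5$ are tangent exactly when $4q(1-q)^2=1$. For all other $q$, the surface $X'_q$ has two $g$-stable genus one fibrations, and no element of $\Cent(X'_q)$ exchanges them. A description by fibered quotients therefore lists the general pair twice.
\end{remark}

\section{Proof of the main Theorem for $p=11$}

Now $p=11$. Besides \eqref{list}, we use the following facts from \cite[Section 2]{DK}.
\begin{itemize}
\item The lattice $M$ has rank $2$, and $X$ has a $g$-stable elliptic fibration.
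\item On the base of any such fibration $g$ acts by $t\mapsto t+1$, for a suitable coordinate $t$. The Jacobian fibration, with the induced action, is some $(V_a,g)$. All fibers of $X$ are irreducible, and the fiber $X_\infty$ is cuspidal.
\item The surface $V_0$ has Picard number $22$ and Artin invariant $1$. The group $\GU_2(11)/\{\pm1\}$, of order $7920$, acts faithfully on it, preserving the fibration and the zero section. This group contains $L_2(11)$.
\end{itemize}
We also use that an elliptic surface and its Jacobian have the same $\chi(\OO)$ \cite[Chapter V]{CD}, and the same fiber types up to multiplicity \cite[Theorem 6.6]{LLR}.

We first describe the possible quotients. For $c\in k$, let $T_c$ now denote the minimal resolution of the sextic
$$y^2=x^3+cxz^4+wz^5\quad\text{in }\PP(1,1,2,3).$$
Every weak del Pezzo surface of degree $1$ with root system $E_8$ has this form. The complement of the anticanonical divisor $z=0$ is $\A^2_{x,y}$, and on it we have $w=y^2-x^3-cx$. The affine coordinates are unique up to $(x,y)\mapsto(\mu^2x,\mu^3y)$.

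Let $\Theta$ be the strict transform of the cuspidal curve $z=0$, and let $\Theta^\circ\simeq\A^1$ be the part of it outside the $E_8$ configuration. The completion of $T_c$ along $\Theta^\circ$ has coordinate ring $k[\beta][[\tau]]$, where
$$x=\tau^{-2},\qquad w=\beta/\tau,\qquad y=\tau^{-3}(1+\varepsilon)^{1/2},\qquad\varepsilon=c\tau^4+\beta\tau^5 .$$
On $\Theta^\circ$, the function $\beta=wx/y$ is the additive parameter of the cuspidal curve, and $\beta=0$ is the base point of $|-K_{T_c}|$.

Let $Y_{c,b}$ be the blow-up of the point $\beta=b$ of $\Theta^\circ$, with exceptional curve $D$. It has an anticanonical divisor $F$ of type $II^*$, in which $\Theta$ is the only component of multiplicity one. This divisor moves if and only if $b=0$. Put
$$v=(\beta-b)/\tau,\qquad\psi=\tfrac12xy(3x^3-y^2).$$
On $Y_{c,b}$ the function $1/v$ is a local equation of $\Theta^\circ$, and $v$ is a coordinate on $D\setminus\Theta$.

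\begin{lemma}\label{halphen}
Let $b\ne0$ and $u_b=\psi-c^2y-(w/b)^{11}-c(w^2/b+bx)-bw$. Then
\begin{equation}\label{polar}
u_b\equiv-(v/b)^{11}-(c/b)v^2+\beta v\pmod{k[\beta][[\tau]]},
\end{equation}
and $u_b:Y_{c,b}\to\PP^1$ is an elliptic fibration whose fiber at $\infty$ is $11F$.
\end{lemma}

\begin{proof}
Since $3/8=-1$ in $k$, we have
$$\tau^{-11}=x^4y(1+\varepsilon)^{-1/2}\equiv x^4y(1-\varepsilon/2-\varepsilon^2).$$
Here $x^4y(1-\varepsilon/2)=\psi$, and
$$x^4y\varepsilon^2=y(c+w/x)^2\equiv c^2y+2c\beta\tau^{-2}+\beta^2\tau^{-1}.$$
Hence $\psi-c^2y\equiv\tau^{-11}+2c\beta\tau^{-2}+\beta^2\tau^{-1}$, and \eqref{polar} follows.

So $u_b$ is regular outside $F$ and has a pole of order $11$ along $\Theta$. Its polar divisor is nef and supported on $F$, hence equals $11F$. The resulting pencil has no base point because $F^2=0$. Its fibers are connected because $F$ does not move. They have arithmetic genus one, and the general one is smooth as $p>3$.
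\end{proof}

\begin{proposition}\label{wildclass}
Let $\varphi:X\to\PP^1$ be a $g$-stable elliptic fibration. If it has a $g$-stable section, then $(X,g)\simeq(V_a,g)$ for some $a$. Otherwise there is a unique $b\ne0$ such that $(X,g,\varphi)$ is obtained from $Y_{0,b}$ by the base change $t^{11}-t=u_b$. In the latter case, an automorphism which commutes with $g$ and preserves $\varphi$ lies in $\gen$.
\end{proposition}

\begin{proof}
The first assertion is clear from the description of the Jacobian. Assume that there is no $g$-stable section. Put $u=t^{11}-t$, and let $Y\to\PP^1_u$ be the relatively minimal model of $X/\gen$. Its Jacobian is $y^2=x^3+ax+u$. So $\chi(\OO_Y)=1$, and $Y_\infty=mF$ with $F$ of type $II^*$. There is no other multiple fiber, since $X$ has none and the base change is \'etale over $\A^1$.

The canonical bundle formula \cite{BM} reads $K_Y\sim(l-1)Y_\infty+nF$, where $l\ge0$ and $0\le n<m$, and where $n=m-1$ if $l=0$. As $Y$ is separably dominated by $X$, its Kodaira dimension is at most $0$. If $l>0$, we would get $K_Y\sim0$ and $\chi(\OO_Y)=1$, which happens only in characteristic $2$. Hence $K_Y\sim-F$, and $Y$ is rational.

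Let $D$ be a $(-1)$-curve on $Y$. Then $D\cdot F=1$, so $D$ meets only the simple component of $F$. The components of $F$ span $K_Y^\perp$ over $\Q$, so the class of any other $(-1)$-curve differs from $D$ by a multiple of $F$. Comparing squares shows that $D$ is unique. Contracting it, we find $Y=Y_{c,b}$. Here $b\ne0$, because $D$ is not a section.

By Lemma \ref{halphen}, $u=\lambda u_b+\text{const}$. The rescaling
$$(x,y,c,b)\mapsto(\mu^2x,\mu^3y,\mu^4c,\mu^5b)$$
multiplies $u_b$ by $\mu^{11}$. So there is exactly one choice of the coordinates $x,y$ for which $\lambda=1$. Since $g$ determines $t$ up to translation, $x$, $y$ and $b$ are canonically attached to $(X,g,\varphi)$. This proves the uniqueness of $b$ and the last assertion. After translating $t$ we have $t^{11}-t=u_b$.

It remains to prove $c=0$. Put $s=t+v/b$. By \eqref{polar},
\begin{equation}\label{AS}
s^{11}-s\equiv-(c/b)v^2+(\beta-1/b)v\pmod{k[\beta][[\tau]]}.
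\end{equation}
Let $\nu$ be the order along the reduced fiber $X_\infty$. Then $\nu(u)=-11$, so a local equation of $F$ at the center of $\nu$ on $Y$ has value $1$. This center therefore lies in $\Theta^\circ$, and we have $\nu(v)=-1$, $\nu(\beta)\ge0$ and $\nu(\tau)>0$. If $c\ne0$, then \eqref{AS}, read in the completion of $k(X)$ at $\nu$, gives $\nu(s^{11}-s)=-2$. This is impossible, since a pole of $s^{11}-s$ has order divisible by $11$.
\end{proof}

We call $b$ the parameter of $\varphi$. For $c=0$, the change of variable $t'=t+w/b$ turns $t^{11}-t=u_b$ into the equation of $V'_\gamma$, with
$$\gamma=b+1/b .$$

\begin{proposition}\label{wildexist}
Let $b\ne0$, $\gamma=b+1/b$ and $X=V'_\gamma$.
\begin{itemize}
\item[(1)] $X$ is a K3 surface with $2$-form $dx\wedge dy$, and $g$ has exactly one fixed point.
\item[(2)] $M=\Z e\oplus\Z f$ with $e^2=f^2=0$ and $e\cdot f=11$, where $e$ is the fiber class of a fibration with parameter $b$. If $b\ne\pm1$, then $f$ is the fiber class of a fibration with parameter $1/b$. If $b=\pm1$, then $f-e$ is effective and $f$ is not nef.
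\item[(3)] Every $\xi\in\Pic(X)$ satisfies $(\xi\cdot e)+b^2(\xi\cdot f)=0$ in $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be the blow-up of $Y_{0,b}$ at the point $\beta=1/b$ of $\Theta^\circ$, with exceptional curve $D'$. Let $S^\circ$ be the complement of the strict transform of $F$, and let $X^\circ$ be the normalization of $S^\circ$ in $k(X)$. The cover $X^\circ\to S^\circ$ is \'etale. Away from $D'$ this holds because $u_b$ is regular. Along $D'$ it follows from \eqref{AS}, as $(\beta-1/b)v$ is a coordinate on $D'\setminus\Theta$. The same equation shows that the preimage of $D'\setminus\Theta$ is an affine line.

(1) Let $t$ satisfy $t^{11}-t=u_b$. It has a simple pole along this affine line, so the fibration of $X$ over $\PP^1_t$ has no multiple fiber at $\infty$. It has none elsewhere, since $K_{Y_{0,b}}\sim-F$ excludes further multiple fibers of $u_b$. The Jacobian of $u_b$ is rational with a fiber $II^*$ at $\infty$, so the Jacobian of $X$ is some $V_a$. Thus $\chi(\OO_X)=2$ and $K_X\sim0$, and $X$ is a K3 surface.

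As $X$ is minimal, $X^\circ\dashrightarrow X$ is a morphism. The form $dx\wedge dy$ has no zero or pole on $X^\circ$. A regular function on $X^\circ$ is a polynomial in $t$ without a pole over $D'$, hence is constant. So the $2$-form of $X$ pulls back to a constant multiple of $dx\wedge dy$, and $X^\circ\to X$ is an open immersion. Its complement is the cusp of $X_\infty$, which is therefore the only fixed point of $g$.

(2) Let $R\subset X$ be the closure of the preimage of the strict transform of $D$. Then $R\cdot e=11$. If $b\ne\pm1$, the surface $S$ and its cover are unchanged when $b$ is replaced by $1/b$, while $D$ and $D'$ are exchanged. So $R$ is a fiber of a fibration with parameter $1/b$, and we put $f=R$. If $b=\pm1$, the strict transform of $D$ is a complete rational curve in $S^\circ$. Then $R$ is a sum of eleven disjoint $(-2)$-curves. We put $f=e+R$, and note that $f\cdot R=-11$.

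A class in $M$ descends to a divisor class on the generic fiber of $u_b$, because the Brauer group of $k(u_b)$ vanishes. The multiple fiber $11F$ forces its degree to be divisible by $11$. Thus $e\cdot M=11\Z$. Since $e$ is primitive and $\rank M=2$, we get $M=\Z e\oplus\Z f$.

(3) By linearity we may assume that $\xi$ is the class of a general very ample curve, contained in $X^\circ$. Its direct image on $S$ lies in $S^\circ$, and has intersection numbers $\xi\cdot e$ with $D'$ and $\xi\cdot R$ with the strict transform of $D$. So its direct image on the sextic avoids the singular point. In both cases of (2), it cuts out on the cuspidal curve the divisor
$$(\xi\cdot f)[b]+(\xi\cdot e)[1/b].$$
Being orthogonal to $E_8$, this image is linearly equivalent to a multiple of $-K$, and $-K$ restricts to the point $[0]$. The group law on the cuspidal curve gives $(\xi\cdot f)b+(\xi\cdot e)/b=0$.
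\end{proof}

The next lemma completes the proof of Theorem \ref{main}(1). Let $H$ be the stabilizer of the sublattice $M$ in $\Aut(X)$. It is finite, because $O(M)$ is finite and $M$ contains an ample class.

\begin{lemma}\label{normalizer}
{\rm(1)} For $V_a$ we have $M\simeq U$, the invariant $a^{15}$ classifies the pairs $(V_a,\gen)$, and $H$ is the group in row {\rm(d)}.

{\rm(2)} The invariant $\gamma^2$ classifies the pairs $(V'_\gamma,\gen)$. If $\gamma\ne0$, the normalizer of $\gen$ in $\Aut(V'_\gamma)$ is a symplectic group $\Z/11\rtimes\Z/5$. If $\gamma=0$, it is $\Z/11\rtimes\F_{11}^\times$, and its involutions exchange $e$ and $f$.

{\rm(3)} The Jacobian of each $g$-stable elliptic fibration of $V'_\gamma$ is $V_0$.
\end{lemma}

\begin{proof}
(1) The fiber and the zero section span $M$. So an isomorphism respecting $M$ is an isomorphism of Weierstrass models. It fixes $t=\infty$ if it respects $\gen$, and also if $a\ne0$, since the coefficient of $x$ then vanishes only at $\infty$. The isomorphisms $V_a\to V_{a'}$ of this kind are
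$$(x,y,t)\mapsto(\mu^2x,\mu^3y,\mu^6t+r),\qquad\mu^{60}=1,\quad r\in\F_{11},\quad a'=\mu^4a .$$
This gives the invariant $a^{15}$, and $H\simeq\Z/11\rtimes\Z/4$ for $a\ne0$. For $a=0$, the group $H$ permutes the singular fibers, which lie over $\PP^1(\F_{11})$. Hence $|H|\le6\,|\PGL_2(\F_{11})|=7920$, and $H=\GU_2(11)/\{\pm1\}$.

(2) By Proposition \ref{wildexist}(2), the $g$-stable elliptic fibrations correspond bijectively, through their parameters, to the distinct roots of $b^2-\gamma b+1$. So $(V'_\gamma,g)$ determines $\gamma$. An automorphism commuting with $g$ preserves each of these fibrations, hence lies in $\gen$ by Proposition \ref{wildclass}.

For $\mu\in\F_{11}^\times$, the map $s_\mu(x,y,t)=(\mu^2x,\mu^3y,\mu t)$ is an isomorphism $V'_\gamma\to V'_{\mu^5\gamma}$. It carries $g$ to $g^\mu$, and it multiplies $dx\wedge dy$ and $\beta$ by $\mu^5=\pm1$. Any isomorphism of pairs carrying $g$ to $g^\mu$ differs from $s_\mu$ by one commuting with $g$. All the assertions follow.

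(3) An automorphism $s_\mu$ of order $5$ preserves the fibration and acts non-trivially on the base. It induces an automorphism of order $5$ of the Weierstrass model of the Jacobian $V_a$. By (1), $a=0$.
\end{proof}

\begin{lemma}\label{L2}
The surface $X=V'_\gamma$ has Picard number $22$. We have $H\simeq L_2(11)$ if $\gamma\ne0$, and $H\simeq\PGL_2(\F_{11})$ if $\gamma=0$.
\end{lemma}

\begin{proof}
Let $N=M^\perp\subset\Pic(X)$. If $\xi\cdot e=0$, then $11\mid\xi\cdot f$ by Proposition \ref{wildexist}(3). Hence $e^\perp=\Z e\oplus N$. As all fibers are irreducible, $e^\perp/\Z e$ is the Mordell--Weil group of the Jacobian, and the intersection form is the negative of the N\'eron--Tate pairing \cite{Hr}. The same holds on $V_0$. So $N$ is isometric to $U^\perp\subset\Pic(V_0)$. In particular $\rank N=20$ and $N^*/N\simeq(\Z/11)^2$, and $L_2(11)$ acts faithfully on $N$.

This simple group acts trivially on $N^*/N$, since $\operatorname{SL}_2(\F_{11})$ has only one involution. Extend the action by the identity on $M$. It is then trivial on $(M\oplus N)^*/(M\oplus N)$. So it preserves $\Pic(X)$, is trivial on the discriminant group of $\Pic(X)$, and fixes an ample class. On a K3 surface of Picard number $22$ in characteristic $p>3$, such isometries are induced by unique automorphisms, by the crystalline Torelli theorem \cite[Theorem II]{Og}. Thus the pointwise stabilizer $H_0$ of $M$ contains a copy of $L_2(11)$, necessarily symplectic.

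The group $H_0$ acts on the base of the fibration, with $g$ acting non-trivially. The simple groups $M_{11}$ and $M_{22}$ contain $(\Z/3)^2$, so they do not embed in $\PGL_2(k)$. By \eqref{list}, $(H_0)_N\simeq L_2(11)$. This subgroup is normal in $H$ and has $\gen$ as a Sylow subgroup. By the Frattini argument, $H$ is generated by it and the normalizer of $\gen$.

By Lemma \ref{normalizer}(2), $H\simeq L_2(11)$ if $\gamma\ne0$. If $\gamma=0$, then $H$ contains $L_2(11)$ with index $2$, and no involution of $H$ commutes with $g$. Hence $H\simeq\PGL_2(\F_{11})$.
\end{proof}

It remains to find the finite groups which do not preserve $M$.

\begin{lemma}\label{exceptional}
Let $G\ni g$ be a finite group not contained in $H$, and let $h$ be a primitive $G$-invariant ample class. Then $X=V'_\gamma$ and $h=me+nf$, where
$$mn\in\{2,3\},\qquad b^2=n/m\ \text{ in }k .$$
If $mn=3$, then $G$ has a subgroup of index $12$.
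\end{lemma}

\begin{proof}
We know that $M\simeq U(d)$ with $d=1$ or $11$. Write $h=me+nf$ in an isotropic basis, with $m,n>0$, and complete $h$ to a basis $h,\xi$ of $M$. The projection of $\xi$ to the negative definite space $h^\perp$ has square $-d^2/h^2=-d/(2mn)$.

Let $l$ be the size of the orbit $G\xi$. This orbit contains $\xi$, and also a class outside $M$ with its eleven $g$-translates. So $l\ge12$. Among $l$ vectors of squared length $r$ in a Euclidean space, some two have squared distance at most $2rl/(l-1)$. By transitivity there is therefore a class $\delta=\sigma\xi-\xi\ne0$, with $\sigma\in G$, such that
$$4\le-\delta^2\le\frac{dl}{(l-1)mn}\le\frac{12d}{11mn}.$$
The lower bound holds because $\delta\cdot h=0$. Hence $d=11$ and $mn\le3$, and $l=12$ if $mn=3$.

Now $\delta\cdot\xi=-\delta^2/2$ lies between $2$ and $6$. So $(\delta\cdot e,\delta\cdot f)$ is non-zero modulo $11$. By Proposition \ref{wildexist}(3), it satisfies in $k$ both
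$$m(\delta\cdot e)+n(\delta\cdot f)=0\quad\text{and}\quad(\delta\cdot e)+b^2(\delta\cdot f)=0 .$$
Thus $b^2=n/m$. If $mn=1$, then $b=\pm1$, and $h=e+f$ is orthogonal to the effective class $f-e$. This contradicts ampleness.
\end{proof}

We have $\gamma^2=b^2+2+b^{-2}$. So $mn=2$ gives $\gamma^2=-1$, and $mn=3$ gives $\gamma^2=-2$. For all other pairs $(X,\gen)$, every finite group containing $g$ lies in $H$, and Lemmas \ref{normalizer} and \ref{L2} give the groups in the table.

Consider the two remaining pairs. For each of them the condition $b^2=n/m$ determines $h$, because $2,\frac12,3,\frac13$ are distinct in $\F_{11}$. This class is ample, since $e$ and $f$ are nef and $M$ contains an ample class. Its stabilizer $G_h$ is finite and contains $H$, which fixes $M$ pointwise. By Lemma \ref{exceptional} it contains every finite group containing $g$. By the Frattini argument and Lemma \ref{normalizer}(2) it is symplectic, so it belongs to the list \eqref{list}.

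By \cite{Ko2}, each of $M_{22}$ and $M_{11}$ acts faithfully on a K3 surface in characteristic $11$. Neither is a subgroup of any of the groups $H$, so each lies in one of the two groups $G_h$. As $M_{22}$ has no subgroup of index $12$, we get $G_h\simeq M_{22}$ for $\gamma^2=-1$. As $M_{11}$ is not a subgroup of $M_{22}$, we get $G_h\simeq M_{11}$ for $\gamma^2=-2$. Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Row (c) is clear. In row (b), the involutions are the inversions in Proposition \ref{nodal}. They act on the $2$-form by $-1$, so they are symplectic exactly when $p=2$. In row (a), we use the notation of Proposition \ref{smooth}. An element of the factor $\Aut(E,0)$ has $\mu^{12}=1$ and $\lambda=\mu^6$, so it multiplies the $2$-form by $\lambda/\mu=\mu^5$. Thus $G_N$ is the subgroup defined by $\mu=1$. It is trivial for $p\ne2,3$, and is otherwise the Sylow $p$-subgroup of $\Aut(E,0)$.

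(2) By Theorem \ref{main} and Lemma \ref{L2}, we need only consider $V_a$ with $a\ne0$. Its Mordell--Weil group $A$ is isomorphic to $M^\perp$, so it is a free abelian group with $A^g=0$. Suppose $A\ne0$. Then $1+g+\dots+g^{10}$ vanishes on $A$, and we can choose $P\in A\setminus(1-g)A$. Let $g'$ be $g$ followed by translation by $P$. It has order $11$, preserves the fibration, and leaves no section stable. By Proposition \ref{wildclass} and Lemma \ref{normalizer}(3), the Jacobian of this fibration is $V_0$, a contradiction. Hence $\Pic(V_a)=M$ and $\Aut(V_a)=H$.
\end{proof}

\end{document}
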